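\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\KK}{\mathbb K}\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}\newcommand{\cJ}{\mathcal J}\newcommand{\cH}{\mathcal H}
\newcommand{\ch}{{\rm ch}}

\title[The dHYM equation in arbitrary phase]{The Deformed Hermitian-Yang-Mills Equation in Arbitrary Phase: Special Lagrangian Cycles and the Kempf-Ness Theorem}
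\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the deformed Hermitian-Yang-Mills (dHYM) equation with torus symmetry, in every dimension and with no condition on the phase. On a torus with an arbitrary semi-flat K\"ahler structure, we show that the mirror class of every Bridgeland semistable object contains a special Lagrangian integral cycle. In particular, on a torus the dHYM equation has a solution in the sense of currents for every invariant K\"ahler metric and every invariant class. On every compact toric K\"ahler manifold we prove a Kempf-Ness theorem: a solution is the unique global minimum of the Collins-Yau functional among invariant almost calibrated potentials. Both results come from stability conditions on Mumford degenerations which remain uniformly controlled as the degeneration is refined.
\end{abstract}

\maketitle

\section{Introduction}

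This paper concerns the deformed Hermitian-Yang-Mills equation outside the range of phases where it has a convex structure. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. For a closed real $(1,1)$ form $\alpha$, let $\Theta(\alpha)$ be the sum of the arctangents of the eigenvalues of $\omega^{-1}\alpha$. The dHYM equation asks for $\alpha_f=\alpha+i\partial\bar\partial f$ with
\begin{equation}\label{dhym}
\Theta(\alpha_f)\equiv\hat\theta .
\end{equation}
It is mirror to the special Lagrangian equation \cite{LYZ}, and its solvability is expected to be a matter of stability \cite{TY,Joy,CY}. For $|\hat\theta|\geq(n-2)\frac\pi2$ this is now well understood \cite{CJY,Ch,CLT,FLZZ}. Below that range even local solutions can be singular \cite{NV,MS}, and non-perturbative results have relied on a reduction to an ODE or to an algebraic equation \cite{JS,J,COS}.

The most complete of these is due to Jacob \cite{J}. On a family of projective bundles with Calabi symmetry, he identified solutions with graphical arcs in a level set of a harmonic polynomial. He proved, in every phase, that such an arc exists exactly when an algebraic condition holds, and exactly when a Kempf-Ness functional is proper. He also suggested that this functional behaves similarly in general. We are led to the following.

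\begin{question}\label{Q}
In arbitrary phase, and in more than one variable, does algebraic stability produce solutions? Do solutions minimize the Kempf-Ness functional?
\end{question}

We answer the first part in the semi-flat setting in which the equation was derived. Jacob's level curves can turn vertical and double back, so we do not insist on graphs. Let $Y=\R^n/\Z^n\times\R^n/\Z^n$ with $\omega_Y=\sum dx_j\wedge dy_j$. A {\it potential} is a smooth function $\Psi=\beta+i\mu$ on $\R^n$ with $\Z^n$-periodic Hessian and $D^2\mu>0$. Its {\it class} $\tau$ is the average of $D^2\Psi$, a point of the Siegel upper half space. The form
\[
\Omega_\Psi=\bigwedge_{j=1}^n\big(dy_j-d\Psi_{x_j}\big)
\]
is a holomorphic volume form for a complex structure in which $\omega_Y$ is K\"ahler.

\begin{definition}\normalfont
A {\it Lagrangian cycle} is an integral $n$-current $T$ without boundary, almost all of whose oriented tangent planes $\vec T$ are Lagrangian. It is {\it special of phase $\phi$} if $\Omega_\Psi(\vec T)\in\R_{>0}\,e^{i\pi\phi}$ almost everywhere.
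\end{definition}

A special cycle is calibrated for a conformal multiple of the K\"ahler metric. It is therefore area minimizing, and smooth outside a closed set of codimension two \cite{Al}. To see the link with \eqref{dhym}, let $X=\C^n/(\Z^n+i\Z^n)$, and let $\omega$ and $\alpha$ be invariant under imaginary translations, with matrices $D^2\mu$ and $-D^2\beta$. Then the graph $y=\nabla f$ is special exactly when $\det(D^2\mu+iD^2(f-\beta))$ has constant argument, which is \eqref{dhym}.

The algebraic mirror of $Y$ is $\mathsf A=\mathsf E^n$, where $\mathsf E$ is the Tate curve over the field $\KK$ of Puiseux series in $q$. Its divisor classes are the symmetric matrices $S$, with $\int e^S=\det S$. The {\it mirror class} of $F\in D^b(\mathsf A)$ is the unique $\gamma(F)\in H_n(Y,\R)$ which annihilates multiples of $\omega_Y$ and satisfies
\begin{equation}\label{mirror}
\int_{\gamma(F)}\bigwedge_j(dy+S\,dx)_j=\int_{\mathsf A}\ch(F)\,e^S\qquad\text{for all }S.
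\end{equation}
It is unique because these forms span the primitive cohomology, and our construction also shows that it exists. Set $Z_\tau(F)=\int\ch(F)e^{-\tau}=\int_{\gamma(F)}\Omega_\Psi$.

\begin{theorem}\label{existence}
For each $\tau$ there is a unique stability condition $\sigma_\tau$ on $D^b(\mathsf A)$ with central charge $Z_\tau$, with the support property with respect to $\gamma$, and with skyscraper sheaves of phase $0$. Let $\Psi$ be any potential of class $\tau$. If $F$ is $\sigma_\tau$-semistable of phase $\phi$, then $\gamma(F)$ contains a special Lagrangian cycle of phase $\phi$ for $(\omega_Y,\Omega_\Psi)$.
\end{theorem}

The hypothesis depends only on the class $\tau$, while the conclusion holds for every metric in that class, however far from flat. By applying the theorem to Harder-Narasimhan factors, one sees that every mirror class is represented by a sum of special cycles with the phases predicted in \cite{Joy}. For line bundles we obtain:

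\begin{corollary}\label{rankone}
Let $\omega$ and $\alpha$ be any invariant forms on the torus $X$, with $\omega$ K\"ahler. Then \eqref{dhym} has a solution in the sense of currents. That is, there is a compactly supported special Lagrangian cycle in $\R^n/\Z^n\times\R^n$ homologous to the zero section.
\end{corollary}

For the second part of Question \ref{Q} we can allow any compact toric K\"ahler manifold, which includes the bundles of \cite{J}. Assume $\int(\omega+i\alpha)^n$ is nonzero, with argument $\hat\theta$. Following Collins-Yau \cite{CY}, let $\cH$ be the set of smooth torus invariant $f$ with ${\rm Re}(e^{-i\hat\theta}(\omega+i\alpha_f)^n)>0$, and set
\[
\cJ(f)=-\int_0^1\!\!\int_Xf\,{\rm Im}\big(e^{-i\hat\theta}(\omega+i\alpha_{sf})^n\big)\,ds .
\]
This is the mirror of Solomon's functional \cite{So}. As in \cite{J}, we call $\cJ$ {\it proper} if it attains its infimum on $\cH$ at a point which is unique up to constants.

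\begin{theorem}\label{KN}
Let $X$ be a compact toric K\"ahler manifold, or a torus as above, with $\omega$ and $\alpha$ invariant. If $\Theta(\alpha)\equiv\hat\theta$, then $\cJ(f)\geq0$ for every smooth invariant $f$ with $|\Theta(\alpha_f)-\hat\theta|\leq\pi$. Consequently, in every phase, \eqref{dhym} has an invariant solution if and only if $\cH$ is non-empty and $\cJ$ is proper.
\end{theorem}

Such a lower bound was known for hypercritical phase \cite{CY,CL} and under Calabi symmetry \cite{J}. For Lagrangians, Y. Li \cite{YL} derived it from transversality and positivity hypotheses on holomorphic curves, and proposed to find special Lagrangians as currents. Earlier results in the direction of Theorem \ref{existence} treat circle invariant surfaces \cite{LO}, products of curves \cite{Fan}, supercritical sections and the Calabi ansatz \cite{St1,St2}, and neighborhoods of tropical curves \cite{CLL}. The conditions $\sigma_\tau$ go back to Liu \cite{Liu} for $\tau$ a rational scalar matrix.

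Our results have limits. We do not prove the converse to Theorem \ref{existence}, nor do we identify our cycles with objects of a Fukaya category. We construct cycles only for tori, and both theorems assume torus symmetry.

The method replaces metrics by models over $\C[[t]]$, a point of view developed in \cite{HKKP}, and replaces the heat flow by Langton's semistable reduction \cite{La}. It depends on the stability conditions of C. Li \cite{Li} and their relative version \cite{LLL}. Equivariant complexes on a toric degeneration have Lagrangian cycles, as in \cite{Mo,FLTZ}. Two points are new here. The first is a construction of stability conditions for a slowly varying polarization, with bounds that do not deteriorate as the degeneration is refined. The second is that their mass is local, so that semistability becomes a pointwise condition in the limit.

Section \ref{prelim} collects the results we quote. Section \ref{degen} constructs the stability conditions, and Section \ref{cycles} the Lagrangian cycles. Theorem \ref{existence} is proved in Section \ref{exist}, and Theorem \ref{KN} in Section \ref{KNsection}.

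\section{Preliminary results}\label{prelim}

Let $(Z,\cP)$ be a stability condition \cite{Br}. If $F$ has Harder-Narasimhan (HN) factors $F_j$ of phases $\phi_j$, put $m_\lambda(F)=\sum|Z(F_j)|e^{\lambda\phi_j}$ and $m=m_0$. Then $m_\lambda(F[1])=e^\lambda m_\lambda(F)$. By \cite[Proposition 3.3]{Ik}, for every real $\lambda$ and every exact triangle $F'\to F\to F''$,
\begin{equation}\label{tri}
m_\lambda(F)\leq m_\lambda(F')+m_\lambda(F'').
\end{equation}
Let $R=\C[[t]]$ and $K=\C((t))$. Subscripts $0$ and $K$ denote derived restriction to the fibers, and $\iota$ is the inclusion of the special fiber.

\begin{theorem}[\cite{Li,LLL,BLMNPS}]\label{input}
Fix $N$ and $j_0$. For arbitrarily large integers $a$ there are stability conditions on $\PP^N$ over all fields containing $\C$, compatible with field extension, with central charge $Z(F)=\int e^{-ia\,c_1(\cO(1))}\ch(F)$ and skyscraper sheaves stable of phase $0$, such that:
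\begin{itemize}
\item[(a)] $\cP(\phi)\otimes\cO(-j)\subset\cP(>\phi-1)$ for $0\leq j\leq j_0$.
\item[(b)] For each $j$ there is a $C$ with $\dim H^0(F(j))\leq C\,m(F)$ for all $F\in D^b(\PP^N_\C)$.
\item[(c)] In a family of complexes, lying in $\cP(\phi)$ is an open condition.
\item[(d)] There is a slicing $\cP_R$ of $D^b(\PP^N_R)$ such that $\iota_*$ and restriction to $K$ preserve semistability and phase. Each semistable object of phase $\phi$ over $K$ extends to an object of $\cP_R(\phi)$ whose special fiber lies in $\cP(\phi)$.
\end{itemize}
\end{theorem}

The construction and (a) are in \cite{Li}, up to a shift. Part (b) is the mass-Hom bound, conjectured in \cite{HLR} and proved in \cite{LLL}. The latter paper also shows that these form a stability condition over any base in the sense of \cite{BLMNPS}, which gives (c) and (d).

\begin{theorem}[\cite{FLZ,LMPSZ}]\label{unique}
For a numerical stability condition on an abelian variety, all skyscraper sheaves are stable of the same phase. On a product of elliptic curves, a stability condition with respect to a given numerical lattice is determined by this phase and its central charge.
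\end{theorem}

By the Fourier-Mukai transform, line bundles are then stable as well.

\begin{lemma}\label{nak}
An object $F$ lies in $\cP_R(>\phi)$ if and only if $F_0\in\cP(>\phi)$.
\end{lemma}
\begin{proof}
The object $\iota_*F_0$ is the cone of $t$ on $F$, which gives one direction. Conversely let $F^-\in\cP_R(\psi)$ be the last HN factor of $F$. If $t$ has a nonzero cokernel on $F^-$ in the abelian category $\cP_R(\psi)$, then $\psi$ is a phase of $F_0$, as desired. Otherwise $F^-_0\in\cP(\psi+1)$. But $Z(F^-_0)=Z(F^-_K)\in\R_{\geq0}e^{i\pi\psi}$. Hence $F_0^-=0$, so $F^-=0$, which is absurd.
\end{proof}

Call a complex on $\PP^N$ {\it positive} if tensoring with it preserves every $\cP(>\phi)$. Positivity is closed under extensions, and over $R$ it can be checked on the special fiber by Lemma \ref{nak}. A $j$-regular sheaf $\mathcal F$ has a resolution by sums of $\cO(-j),\dots,\cO(-j-N)$. So by (a), $\mathcal F[1]$ is positive if $0\leq j\leq j_0-N$.

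\begin{lemma}\label{induce}
Let $g:V\to\PP^N$ be finite, over a field or over $R$, with $g_*\cO$ positive. Let $\cB$ be a line bundle on $V$ and $\Phi=g_*(-\otimes\cB^{-1})$.
\begin{itemize}
\item[(i)] The categories $\Phi^{-1}\cP(\phi)$ form a slicing of $D^b(V)$.
\item[(ii)] Over an algebraically closed field, this slicing is preserved by any connected algebraic group acting by automorphisms of $V$ or by tensoring with line bundles.
\item[(iii)] If a finite group $G$ preserves the slicing, then it induces one on the equivariant category $D^b_G(V)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is \cite[Section 2.2]{P1}. For (ii) we argue as in \cite[Section 3.5]{P1}. By (c), a generic group element $u$ preserves the HN phases of any given object. Apply this to a semistable $F$ and to $u_0F$. For generic $u$, the object $uu_0F$ has both the phase of $F$ and the phases of $u_0F$. Part (iii) is standard \cite{P1,MMS}: an equivariant object is a summand of the object induced from it, and having an HN filtration passes to summands.
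\end{proof}

\section{Stability conditions on degenerating tori}\label{degen}

Fix a compact subset $\cK$ of the Siegel space. Call a function on $\R^n$ {\it rational} if it is a smooth periodic function plus a quadratic polynomial with rational real and imaginary coefficients. Let $\Psi=\beta+i\mu$ be a rational potential with $D^2\Psi\in\cK$. The data $\Sigma,d,h_0,\ell,N,j_0$ below depend only on $\cK$. We then choose $a$, and finally let $k\to\infty$ through sufficiently divisible integers. Constants $C$ may depend on $a$, but never on $k$.

Given a triangulation with vertex set $\Z^n$, we extend functions on $\Z^n$ piecewise linearly. Their {\it bends} are the jumps in slope across walls, and strictly convex means that all bends are positive.

\begin{lemma}\label{triang}
There are $d$, a $d\Z^n$-periodic unimodular triangulation $\Sigma$ of $\R^n$, and $d\Z^n$-periodic functions $w_S$ on $\Z^n$, continuous in $S\in{\rm Im}\,\cK$, such that $\frac12S(v,v)+w_S(v)$ is strictly convex.
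\end{lemma}
\begin{proof}
Choose rational positive definite $S_1,\dots,S_p$ spanning a cone whose interior contains ${\rm Im}\,\cK$. Take the common refinement of their Delaunay decompositions. By \cite[III.4.1]{KKMS}, after a dilation it has a periodic projective unimodular refinement $\Sigma$. The matrices $S$ admitting some $w_S$ form a non-empty open convex cone, whose closure contains each $S_j$. This cone therefore contains ${\rm Im}\,\cK$. A partition of unity gives continuity.
\end{proof}

Enlarge $d$ so that closed stars embed in $\R^n/d\Z^n$. The cone over $\Sigma$ defines a smooth toric scheme $\tilde\cX$ over $R$, with an action of $\TT=\mathbb G_m^n$. Its special fiber is a reduced normal crossing union of toric varieties $V_v$, $v\in\Z^n$, with a stratum $V_\Delta$ for each simplex $\Delta$. For $d\,|\,k$, Mumford's construction \cite{Mu,Ku} algebraizes the formal quotient by $k\Z^n$. This gives a regular projective $R$-scheme $\cX_k$, with generic fiber $\mathbb G_m^n/t^{k\Z^n}$, special fiber $X_k$, and an \'etale cover $\rho:\cX_k\to\cX_d$.

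For $u:\Z^n\to\Z$ write $\cO(u)=\cO(\sum u(v)V_v)$. It descends to $\cX_k$ if translations by $k\Z^n$ change $u$ by affine functions, and it is then ample if $u$ is strictly convex. We normalize weights so that, in the ample case, the moment polytope on $V_v$ is the subdifferential $\partial u(v)$.

Ample line bundles on $X_k$ have no higher cohomology. Indeed, the Mayer-Vietoris resolution and Kodaira vanishing on the strata show that their duals have cohomology only in degree $n$, and the dualizing sheaf of $X_k$ is trivial.

Fix $h_0$ with $H=\cO(h_0)$ very ample on $\cX_d$, and set
\[
h(v)=\big\lfloor\ell\big(k^2\mu(v/k)+w_{D^2\mu(v/k)}(v)\big)\big\rfloor,\qquad \cL=\cO(h).
\]
We choose $\ell$ so large that $h-2h_0$ is convex for all large $k$. The bends of $h$ are bounded in terms of $\cK$. Put $e=a\ell$ and $c=ek$. For a real rational function $u$ define
\[
\cO\langle u\rangle=\cO\big(\lfloor ek^2u(\cdot/k)\rfloor\big),\qquad \cB=\cO\langle\beta\rangle .
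\]
The bends of $\cO\langle u\rangle$ are bounded in terms of $a$ and $\sup|D^2u|$.

Next we map $\cX_k$ to a projective space which does not depend on $k$. Let $\mathcal A=\cO(h-h_0)$. For an $n$-simplex $\Delta$, the affine function agreeing with $h-h_0$ on $\Delta$ defines a monomial section $\theta_\Delta$ of $\mathcal A$ on $\tilde\cX$. It generates $\mathcal A$ on the chart of $\Delta$, and vanishes on $V_v$ for $v\notin\Delta$. Since $h-2h_0$ is convex,
\begin{equation}\label{order}
{\rm ord}_{V_v}\theta_\Delta\geq C^{-1}{\rm dist}(v,\Delta)^2-C .
\end{equation}
Sum the $\theta_\Delta$ over each of the $r+1$ classes of $n$-simplices modulo $d\Z^n$. These sums converge $t$-adically and descend to $\cX_k$. They have no common zero, since on each component at most one term of each sum is nonzero. They define $g_1:\cX_k\to\PP^r_R$, and so a finite map
\[
g=(\rho,g_1):\cX_k\longrightarrow\cW:=\cX_d\times_R\PP^r_R\subset\PP^N_R,\qquad g^*\cO(1)=\cL .
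\]
Here $\cW$ is embedded by $H\boxtimes\cO(1)$. From now on $\Phi=g_*(-\otimes\cB^{-1})$.

\begin{proposition}\label{uniform}
If $j_0$ is large in terms of $\cK$, then $g_*\cO$ is positive for all large $k$. Hence $\Phi$ induces slicings on $\cX_k$, on $X_k$, and on the geometric generic fiber.
\end{proposition}
\begin{proof}
It suffices to work on the special fiber and the geometric generic fiber. Let $j:\cW\to\PP^N$ be the embedding. For $j_0$ large the shifted ideal $\mathcal I_\cW[1]$ is positive. So $j_*\cO$ is positive, and $\cW$ has an induced slicing.

Let $\rho'=\rho\times1:\cX_k\times\PP^r\to\cW$. Then $\rho'_*\cO$ is a sum of line bundles $P$ attached to characters of the deck group. Each lies in a connected group of line bundles, namely ${\rm Hom}(d\Z^n,\mathbb G_m)$ on the special fiber and ${\rm Pic}^0$ on the generic one. By Lemma \ref{induce}(ii), $P$ preserves the slicing of $\cW$. Since $j_*P\otimes F=j_*(P\otimes j^*F)$, the sheaf $j_*\rho'_*\cO$ is positive.

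The graph of $g_1$ has a Koszul resolution with terms $g_1^*\Omega^p(p)\boxtimes\cO(-p)$. For $p\geq1$, the bundle $\Omega^p(p)$ has a finite left resolution by sums of $\cO(-1),\dots,\cO(-r-1)$. Thus the structure sheaf of the graph is an iterated extension of $\cO$ and of objects $\cM[p]$, where $p\geq1$ and $\cM=\mathcal A^{-p'}\boxtimes\cO(-p'')$ with $0\leq p',p''\leq r+1$.

As $h$ has bounded bends, $\cM$ becomes ample after a number of twists by $H\boxtimes\cO(1)$ depending only on $\cK$. By the vanishing above and semicontinuity, $j_*\rho'_*\cM$ has regularity bounded in terms of $\cK$. So $j_*\rho'_*\cM[p]$ is positive for $j_0$ large, and therefore $g_*\cO$ is positive.
\end{proof}

Suppose $P$ is an object on a single component $V_v$, taken from a fixed finite list up to translation by $d\Z^n$. Then
\begin{equation}\label{small}
m_\lambda(\Phi P)\leq C .
\end{equation}
Indeed, $\cB$ and $\cL$ restrict to finitely many line bundles on the components. So the cohomology of $\Phi P(-j)$ is bounded for $0\leq j\leq N$, and \eqref{small} follows from Beilinson's resolution and \eqref{tri}.

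Let $G\subset\TT$ be the group of $c$-torsion points, and put $q=t^{ek^2}$. The quotient of the geometric generic fiber by $G$ is $\mathsf A$; call the quotient map $\pi$. If $u$ has average Hessian $S$, then $\cO\langle u\rangle$ has class $\pi^*S$. Also $\cL$ has class $\pi^*{\rm Im}\,\tau/a$. By Riemann-Roch on $\PP^N$,
\begin{equation}\label{RR}
Z(\Phi F)=\mathsf D\,\chi(F\otimes\cB^{-1}\otimes\cL^s),
\end{equation}
where $\mathsf D$ applies the operator $\big((1-e^{-\partial_s})/\partial_s\big)^{N+1}$ to a polynomial in $s$, and then sets $s=-ia$. Define
\[
\Omega^a=\mathsf D\bigwedge_j\Big(dy_j-d\beta_{x_j}+\frac sa\,d\mu_{x_j}\Big),\qquad
Z^a(F)=\mathsf D\int_{\mathsf A}\ch(F)\,e^{-{\rm Re}\,\tau+s\,{\rm Im}\,\tau/a}.
\]
Then $Z(\Phi\pi^*F)=c^nZ^a(F)$. Because $N$ does not depend on $a$, we have $\Omega^a=\Omega_\Psi+O(1/a)$, with a constant depending only on $\cK$.

By Lemma \ref{induce}, the stability condition on the geometric generic fiber descends along $\pi$. We obtain a numerical stability condition $\sigma^a$ on $\mathsf A$, with central charge $Z^a$ and skyscrapers of phase $0$. By Theorem \ref{unique}, {\it $\sigma^a$ does not depend on $k$}.

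\begin{lemma}\label{model}
Let $F$ be a $G$-equivariant complex on $\cX_{k,K}$ with $\Phi F$ semistable of phase $\phi$. Then $F$ extends to $\cE\in D^b_G(\cX_k)$ with $\Phi\cE_0$ semistable of phase $\phi$. The same holds without $G$.
\end{lemma}
\begin{proof}
The connected group $\TT$ acts on $X_k$, so $G$ preserves the slicing there. By Lemma \ref{nak} it preserves the slicing on $\cX_k$, and $D^b_G(\cX_k)$ inherits a slicing. Choose any extension of $F$, and let $\cE'$ be its HN factor of phase $\phi$. This is again an extension of $F$.

Let $\mathcal F$ be an extension of $\Phi F$ as in Theorem \ref{input}(d). Then $t$ is injective on $\mathcal F$ in $\cP_R(\phi)$. There are maps $\Phi\cE'\to\mathcal F\to\Phi\cE'$ whose composite is a power $t^p$. Hence $\ker t^{p+1}=\ker t^p$ on $\Phi\cE'$, and so on $\cE'$. Let $\cE$ be the image of $t^p$ on $\cE'$. Then $t$ is injective on $\cE$, so its cone $\iota_*\cE_0$ is semistable of phase $\phi$.
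\end{proof}

\section{Lagrangian cycles from equivariant complexes}\label{cycles}

Each $V_\Delta$ has a full exceptional collection \cite{Ka}, whose members can be $\TT$-linearized \cite{P2}. It decomposes the $\TT$- and $G$-equivariant derived categories into copies of the derived category of representations \cite{El}. We choose these collections $d\Z^n$-periodically. In particular $K^\TT(V_\Delta)$ is free over the character ring, and $K^G(V_\Delta)$ is its quotient by the characters in $c\Z^n$.

Orient the dual cells $\Delta^*$, using $dx$ for those of dimension $n$. Let
\[
C_p=\bigoplus_{\dim\Delta=n-p}K^\TT(V_\Delta).
\]
Its differential is given by the restriction maps, weighted by the incidence numbers of the dual cells. Translations and characters make $C_\bullet$ a complex of finitely generated free modules over the group ring of $\Lambda=d\Z^n\times\Z^n$. The rank is an augmentation on $C_0$. A $\Lambda$-invariant $\Z$-basis assigns to each basis element $b$ a position $p_b\in\Z^{2n}$, equivariantly.

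For $C_n$ we make a specific choice. Order the set $\Z^n/d\Z^n$, and let $D_v$ be the sum of the $V_w$ over the neighbors $w$ preceding $v$. Let $\cG_b$ run over the members of the collection on $V_v$, twisted by all characters $y$. We take $b=[\cG_b(D_v)]$ and $p_b=(v,y)$.

We now define a chain map $\Gamma$ from $C_\bullet$ to integral polyhedral chains in $\R^{2n}$. The group $K^\TT(V_\Delta)$ is generated by ample line bundles. Each is the restriction of some $\cO(u)$ with $u$ strictly convex on the star of $\Delta$. Set
\[
\Gamma(\cO(u)|_{V_\Delta})=\{(x,y):x\in\Delta^*,\ y\in\partial u(x)\}=\bigcup_{\Delta'\supset\Delta}(\Delta^*\cap\Delta')\times P_{\Delta'},
\]
where $P_{\Delta'}$ is the moment polytope on $V_{\Delta'}$. The map $(x,y)\mapsto x+y$ embeds these sets as cells in $\R^n$, which shrink to the dual cells as $u$ is scaled to zero. They inherit the orientations and incidence numbers of the dual cells. The orientation of each product is independent of $u$, and $\{v\}\times P_v$ is oriented by $dy$.

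The indicator function of $P_{\Delta'}$ at $y/j$ is the multiplicity of the weight $y$ in $\chi(V_{\Delta'},\cO(ju))$. Since Adams operations are additive, $\Gamma$ extends additively to K-theory. It is a $\Lambda$-equivariant chain map preserving augmentations. As $P_{\Delta'}$ is parallel to the annihilator of $\Delta'$, the chains $\Gamma(C_n)$ are Lagrangian.

For $\kappa\in K^\TT(V_v)$ put $z_1(\kappa)=\chi(V_v,\kappa(-D_v))$ and $z_0(\kappa)=\int_{\Gamma(\kappa)}dy_1\wedge\dots\wedge dy_n$.

\begin{lemma}\label{cobound}
There is a $\Lambda$-invariant $z':C_{n-1}\to\R$ with $z_1-z_0=z'\circ\partial$.
\end{lemma}
\begin{proof}
It suffices to show that $z_1=z_0$ on each $n$-cycle $\kappa$ of the coinvariant complex $\bigoplus_{\Delta\bmod d}K(V_\Delta)$. The components of $\kappa$ agree on intersections, and so define classes $\kappa_\Delta$. The Koszul resolution gives
\[
z_1(\kappa)=\sum_{\Delta\bmod d}(-1)^{\dim\Delta}\chi(V_\Delta,\kappa_\Delta).
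\]
Let $\eta\in\R^n$ be small and generic, and let $D'_v$ be the sum of the $V_w$ over neighbors with $\langle\eta,w-v\rangle>0$. The same formula holds with $D_v'$ in place of $D_v$, since each simplex is again counted once.

For ample $L$ on $V_v$, the number $\chi(L(-D'_v))$ counts the lattice points of $P_v$ lying on none of the facets in $D_v'$. This is the number of points of $\eta+\Z^n$ in $P_v$. So $z_1(\kappa)$ is the signed count of preimages of $\eta$ under the projection of the cycle $\Gamma(\kappa)\subset\R^{2n}/\Lambda$ to the $y$-torus. This count is the degree of the projection, which is $z_0(\kappa)$.
\end{proof}

Let $\Lambda_k=k\Z^n\times c\Z^n$. The rescaling $(v,y)\mapsto(v/k,y/c)$ identifies $\R^{2n}/\Lambda_k$ with $Y$; write $\bar p_b$ for the image of $p_b$. A $G$-equivariant perfect complex $E$ on $X_k$ defines a $\Lambda_k$-periodic, locally finite cycle
\[
\xi=\sum_v[E|_{V_v}]=\sum_bn_b\,b .
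\]
Let $T_k$ be the rescaling of $\Gamma(\xi)$, a Lagrangian cycle in $Y$. Suppose we have such an $E$ for each $k$, with
\begin{equation}\label{size}
\sum_{b\bmod\Lambda_k}|n_b|\leq Ck^n .
\end{equation}
Then the $T_k$ have bounded mass. By the Federer-Fleming theorem \cite{FF}, a subsequence converges to an integral cycle $T$. It is Lagrangian, since it annihilates all multiples of $\omega_Y$. The next result is a local form of Riemann-Roch. In it we lift $T$ to $\R^{2n}$.

\begin{proposition}\label{localRR}
Let $u$ be a real smooth function with periodic Hessian, and let $u_k(v)=ek^2u(v/k)+O(1)$ be integer valued. Then for $f\in C_c^\infty(\R^{2n})$,
\[
c^{-n}\sum_bn_b\,f(\bar p_b)\,\chi(\cG_b\otimes\cO(u_k))\longrightarrow T\Big(f\bigwedge_j(dy_j+du_{x_j})\Big).
\]
\end{proposition}
\begin{proof}
We work in unscaled coordinates, where $|df|=O(1/k)$, and write $\approx$ for equality up to $O(k^{n-1})$. Let $U$ be the automorphism of $C_\bullet$ given by tensoring with $\cO(u_k)$. Let $\mathsf s(v,y)=(v,y+ek\nabla u(v/k))$, a uniformly bi-Lipschitz map, and let $f'=f\circ\mathsf s^{-1}$. On each star, $u_k$ is an integer affine function plus a bounded one. So $Ub$ is a bounded combination of basis elements at bounded distance from $\mathsf s(p_b)$. Writing $U\xi=\sum n'_bb$, we get
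\[
\sum n_bf(p_b)z_1(Ub)\approx\sum n'_bf'(p_b)z_1(b)\approx\sum n_b'f'(p_b)z_0(b)\approx\Gamma(U\xi)(f'dy).
\]
The middle step is summation by parts, using Lemma \ref{cobound} and $\partial U\xi=0$.

The chain maps $\Gamma U$ and $\mathsf s_*\Gamma$ both preserve augmentations. Both send each $b$ to a current of bounded mass at bounded distance from $\mathsf s(p_b)$. Define $\mathsf Hb$, by induction on the degree, as the cone with vertex $\mathsf s(p_b)$ over the cycle $(\Gamma U-\mathsf s_*\Gamma-\mathsf H\partial)b$. It satisfies the same bounds, and $\Gamma U\xi-\mathsf s_*\Gamma\xi=\partial\mathsf H\xi$. Since $|d(f'dy)|=O(1/k)$,
\[
\Gamma(U\xi)(f'dy)\approx\Gamma(\xi)(f\,\mathsf s^*dy).
\]
In the rescaled coordinates $\mathsf s^*dy=c^n\bigwedge(dy_j+du_{x_j})$, and the result follows.
\end{proof}

\section{Stability and special Lagrangian cycles}\label{exist}

Let $F$ be $\sigma^a$-semistable of phase $\phi\in(0,1]$. For $k$ sufficiently divisible, $F$ is defined over $K$. Apply Lemma \ref{model} to $\pi^*F$, and put $E=\cE_0$. This complex is perfect because $\cX_k$ is regular, and
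\begin{equation}\label{massE}
m(\Phi E)=|Z(\Phi E)|=c^n|Z^a(F)| .
\end{equation}
An {\it elementary object} at $p_b$ is a shift of $\cG_b$, viewed in $D^b_G(X_k)$.

\begin{lemma}\label{filt}
The complex $E$ has a filtration, of length independent of $k$, whose graded pieces are direct sums of elementary objects. The shifts which occur are bounded, and there are at most $Ck^n$ summands in all. The signed number of shifts of $\cG_b$ is $n_b$. In particular \eqref{size} holds.
\end{lemma}
\begin{proof}
Our ordering of $\Z^n/d\Z^n$ filters $\cO_{X_k}$ with graded pieces $\bigoplus_{v\equiv v_0}\cO_{V_v}(-D_v)$. Tensor with $E$, and decompose each term by the exceptional collection. The multiplicity spaces have the form $H^*(V_v,E\otimes\mathcal N)$, with $\mathcal N$ in a finite list. Also $\cB|_{V_v}$ lies in a finite list. So it suffices, for fixed $v_0$ and $\mathcal N\in D^b(V_{v_0})$, to bound the dimension and the degrees of
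\[
\mathsf V=\bigoplus_{v\equiv v_0}H^*(V_v,E\otimes\cB^{-1}\otimes\mathcal N).
\]

View $\mathcal N$ as a perfect complex on the regular scheme $\cX_d$. Then $\mathsf V=R\Gamma(\cE\otimes\cB^{-1}\otimes\rho^*\mathcal N)$ as a complex of $R$-modules. Tensoring with $R/t$ gives
\[
\mathsf V\oplus\mathsf V[1]=R\Gamma(X_k,E\otimes\cB^{-1}\otimes\rho^*\mathcal N_0).
\]
The pullback of $\mathcal N_0$ to $\cW_0$ is perfect. It is therefore a summand of a fixed finite complex of sums of bundles $\cO(j)$. We are reduced to the groups $H^p(\Phi E(j))$ for finitely many $j$. They vanish for $|p|>C$, by semistability and Serre duality. Their dimensions are at most $Ck^n$, by Theorem \ref{input}(b) and \eqref{massE}.
\end{proof}

The next lemma cuts $E$ along the boundary of an arbitrary open set.

\begin{lemma}\label{cut}
For every open $O\subset Y$ there is an exact triangle $W\to E\to E'\oplus E''$ with the following property. The summands of Lemma \ref{filt} fall into three groups, of which $W$, $E'$ and $E''$ are iterated extensions. The first group lies within $C/k$ of $\partial O$, the second in $O$, and the third outside $O$.
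\end{lemma}
\begin{proof}
We measure distance in $\R^{2n}/\Lambda_k$. There is an $r_0$ such that ${\rm Hom}(P[-1],P')=0$ whenever two summands $P,P'$ are more than $r_0$ apart. Indeed, this group vanishes unless the two components meet. If they do, it is the $G$-invariant part of one of finitely many finite dimensional representations of $\TT$, twisted by the difference of the two characters.

Let the filtration be $E^1\to\dots\to E^L=E$, with graded pieces $F^j$. Write $F^j=F_W\oplus F'\oplus F''$. Here $F_W$ collects the summands within $(L-j+1)r_0$ of $\partial O$, while $F'$ and $F''$ collect the remaining ones inside and outside $O$.

Suppose the triangle $W\to E^{j-1}\to E'\oplus E''$ has been constructed. The composite $F_W[-1]\to E^{j-1}\to E'\oplus E''$ vanishes by the choice of $r_0$. So $F_W[-1]\to E^{j-1}$ lifts to $W$. Let $\tilde E$ and $\tilde W$ be the cones of this map and of its lift. The octahedral axiom gives a triangle $\tilde W\to\tilde E\to E'\oplus E''$.

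Now $E^j$ is the cone of a map $(F'\oplus F'')[-1]\to\tilde E$. Its composite with $\tilde E\to E'\oplus E''$ is diagonal, again by the choice of $r_0$. A second use of the octahedral axiom gives the triangle for $E^j$.
\end{proof}

\begin{proposition}\label{limit}
The limit $T$ of a subsequence of the $T_k$ has class $\gamma(F)$, and $\Omega^a(\vec T)\in\R_{\geq0}e^{i\pi\phi}$ almost everywhere.
\end{proposition}
\begin{proof}
Apply Proposition \ref{localRR} with $u=\frac12S(x,x)$ rational, and sum over a partition of unity. The left side becomes $c^{-n}\chi(E\otimes\cO\langle u\rangle)$. By flatness this equals $\int\ch(F)e^S$, which proves \eqref{mirror}.

Define measures on $Y$ by summing over the summands $P$ of Lemma \ref{filt}:
\[
\nu_k=c^{-n}\sum_P\delta_{\bar p(P)},\qquad \zeta_k=c^{-n}\sum_PZ(\Phi P)\,\delta_{\bar p(P)} .
\]
Here $\bar p(P)$ is the rescaled position. We may assume $\nu_k\to\nu$. By \eqref{small}, $|\zeta_k|\leq C\nu_k$. Use \eqref{RR} and Proposition \ref{localRR} with $u=-\beta+s\mu/a$, for $s=0,\dots,n$. This shows that $\zeta_k$ converges to $\zeta=\Omega^a(\vec T)\|T\|$.

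Let $O$ be open with $\nu(\partial O)=0$. Lemma \ref{cut} and \eqref{tri} give
\[
|Z(\Phi E')|+|Z(\Phi E'')|\leq m(\Phi E'\oplus\Phi E'')\leq m(\Phi E)+m(\Phi W).
\]
By \eqref{small}, $c^{-n}m(\Phi W)\to0$. Dividing by $c^n$ and using \eqref{massE}, we find
\[
|\zeta(O)|+|\zeta(Y\setminus O)|\leq|Z^a(F)|=|\zeta(Y)| .
\]
Hence $\zeta(O)\in\R_{\geq0}e^{i\pi\phi}$. Every open set is an increasing union of such sets $O$, so $e^{-i\pi\phi}\zeta$ is a nonnegative measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\Psi$ be any potential, and let $\cK$ be a compact neighborhood of the values of $D^2\Psi$. For a Lagrangian cycle put $\mathbf V(T)=\int|\Omega_\Psi(\vec T)|\,d\|T\|$. This is lower semicontinuous. It is comparable to the mass, because $\Omega_\Psi$ vanishes on no Lagrangian plane.

Given $\epsilon>0$, apply the constructions above to a rational potential $C^2$-close to $\Psi$ on the unit cube, with $a$ large. We can arrange that $|\Omega^a-\Omega_\Psi|\leq\epsilon$ and $\|Z^a-Z_\tau\|\leq\epsilon$. In the rest of this proof, constants depend only on $\Psi$. By Proposition \ref{limit}, the class of every $\sigma^a$-semistable $F$ contains a Lagrangian cycle with
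\begin{equation}\label{almost}
\mathbf V(T)\leq(1+C\epsilon)|Z^a(F)| .
\end{equation}
In particular $\|\gamma(F)\|\leq C|Z^a(F)|$. This is the support property with respect to $\gamma$, with a constant independent of $\epsilon$.

For small $\epsilon$, Bridgeland's deformation theorem \cite{Br,Ba} now gives a stability condition with central charge $Z_\tau$, whose slicing is within $C\epsilon$ of that of $\sigma^a$. Skyscrapers are stable for it by Theorem \ref{unique}. Their phase is an even integer close to $0$, and so is $0$. By Theorem \ref{unique} again, this stability condition $\sigma_\tau$ is unique, and in particular independent of $\epsilon$.

Let $F$ be $\sigma_\tau$-semistable of phase $\phi$. Its HN factors for $\sigma^a$ have phases within $C\epsilon$ of $\phi$. Adding their cycles \eqref{almost} gives a Lagrangian cycle in $\gamma(F)$ with $\mathbf V\leq(1+C\epsilon)|Z_\tau(F)|$. As $\epsilon\to0$, a subsequence converges to a Lagrangian cycle $T$ in $\gamma(F)$ with
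\[
\mathbf V(T)\leq|Z_\tau(F)|=e^{-i\pi\phi}\int_T\Omega_\Psi .
\]
So $T$ is special of phase $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
The line bundle $\cO_{\mathsf A}$ is stable for every $\sigma_\tau$, and its mirror class is the zero section. Apply Theorem \ref{existence} to $\Psi/L$, and rescale $y$ by $L$. This gives a special cycle for $\Omega_\Psi$ in $\R^n/\Z^n\times\R^n/L\Z^n$, whose mass is independent of $L$.

The metric is invariant under translations in $y$. So by the monotonicity formula, the support is covered by a bounded number of unit balls. For large $L$ it misses a hypersurface $\{y_j={\rm const}\}$ for each $j$, and hence lifts to $\R^n/\Z^n\times\R^n$. The lift has degree one over the base.
\end{proof}

\section{The Kempf-Ness functional and stability}\label{KNsection}

We now realize $\cJ$ as the imaginary part of the central charge of a torsion sheaf. For a potential $\Psi$ and a periodic real function $u$, put
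\[
\Omega(u)=\det(D^2u-D^2\Psi)=|\Omega(u)|\,e^{i\pi\vartheta(u)} .
\]
Here $\pi\vartheta+n\pi/2$ is the sum of the arctangents of the eigenvalues of $D^2(u-\beta)$ with respect to $D^2\mu$. Thus $\vartheta\in(-n,0)$. For $u\leq u'$ let $u^s=(1-s)u+su'$, and define
\[
I(u,u')=\int_0^1\!\!\int(u'-u)\,\Omega(u^s),\qquad
I_\lambda(u,u')=\int_0^1\!\!\int(u'-u)\,|\Omega(u^s)|\,e^{\lambda\vartheta(u^s)},
\]
with the inner integrals over $\R^n/\Z^n$. On $\cX_k$ consider the sheaf
\[
Q(u,u')=\cO\langle u'\rangle/\cO\langle u\rangle .
\]

For a $t$-torsion complex $Q$, the pushforward of $\Phi Q$ along $\PP^N_R\to\PP^N_\C$ has coherent cohomology. Let $\bar Z(Q)$ and $\bar m_\lambda(Q)$ be its central charge and mass, divided by $ek^2c^n$. These masses satisfy \eqref{tri}.

We start with a crude bound. One can pass from $\cO\langle u\rangle$ to $\cO\langle u'\rangle$ by adding one component at a time, following the rounding of $u^s$. The bends stay bounded along the way. So \eqref{small} gives
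\begin{equation}\label{crude}
\bar m_\lambda(Q(u,u'))\leq C\int(u'-u)+o(1).
\end{equation}
The constant depends only on $\cK$, $a$, $\lambda$ and a bound for $D^2u$ and $D^2u'$. To improve this we need the flat case.

\begin{lemma}\label{flat}
Let $\Psi$ and $u$ be rational quadratic polynomials, with $D^2\Psi\in\cK$, and let $a$ be large in terms of $\cK$. Then $\cM=\cO\langle u\rangle$ is stable on the geometric generic fiber. Its central charge is $c^n\Omega(u)(1+O(1/a))$, and its phase is $\phi=\vartheta(u)+O(1/a)$. Moreover, for every $p\geq1$ the sheaf $\cM/t^p\cM$ has central charge $p\,Z(\Phi\cM_0)$, and unnormalized mass
\[
m_\lambda(\cM/t^p\cM)\leq p\,|Z(\Phi\cM_0)|\,e^{\lambda\phi}+O(k^n).
\]
\end{lemma}
\begin{proof}
Stability follows from Theorem \ref{unique}. The central charge is the integral of $c^n\Omega^a$ over a Lagrangian graph, which gives the stated formula.

For the phase, let $\phi_j$ and $\vartheta_j$ be the phase and the angle for $\cM\otimes H^j$. Then $\phi_j-\vartheta_j$ is within $O(1/a)$ of an even integer $n_j$. The $\phi_j$ are non-decreasing, since $H$ has sections. Also $|\vartheta_{j+1}-\vartheta_j|=O(1/a)$. Hence $n_j$ is non-decreasing. For a line bundle $L$, both ${\rm Hom}(L,\cO_x)$ and ${\rm Ext}^n(\cO_x,L)$ are nonzero, so $-n\leq\phi_j\leq0$. As $\vartheta_j$ runs from $-n$ to $0$, every $n_j$ vanishes.

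Up to integer affine functions, the functions defining $\cL$, $\cB$ and $\cM$ do not depend on $k$. So these bundles, and the map $g$, are pulled back from a fixed $\cX_{d'}$. On $\cX_{d'}$ choose a model $\cM'$ of $\cM_K$ as in Lemma \ref{model}, and a map $\cM\to\cM'$ with torsion cone $\mathcal C$.

Pulling back to $\cX_k$ and pushing down again gives a sum of $(k/d')^n$ twists by characters of the deck group. These twists preserve the slicing on $X_{d'}$. So the pullback of $\cM'_0$ is semistable of phase $\phi$, and the pullback of $\mathcal C$ has mass $O(k^n)$. Now $\cM'/t^p$ is an extension of $p$ copies of $\cM_0'$, and it differs from $\cM/t^p$ by an extension of $\mathcal C$ and $\mathcal C[1]$. The estimate follows from \eqref{tri}.
\end{proof}

\begin{proposition}\label{lens}
Fix a potential $\Psi$, finitely many pairs $u\leq u'$ of smooth periodic functions, finitely many $\lambda$, and $\epsilon>0$. One can choose $a$, and a rational potential near $\Psi$ with which to define $\Phi$, so that for all large $k$,
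\[
|\bar Z(Q(u,u'))-I(u,u')|\leq\epsilon,\qquad \bar m_\lambda(Q(u,u'))\leq I_\lambda(u,u')+\epsilon .
\]
\end{proposition}
\begin{proof}
Let $\cK$ be a compact neighborhood of the values of $D^2\Psi$. We choose $a$ large, then $\eta$ small, then $\delta\ll\eta^2$, then an integer $J$ large. Divide $\R^n/\Z^n$ into cubes $B$ of side $\delta$, and let $B'\subset B$ be concentric of side $(1-\eta)\delta$.

By cutting off Taylor polynomials, any smooth function with periodic Hessian can be approximated in $C^2$, with error $O(\delta/\eta^2)$, by a rational function which is a rational quadratic polynomial on each $B'$. Replace $\Psi$ in this way. Do the same for $u$ and $u'$, lowering the first and raising the second slightly. By \eqref{tri} and \eqref{crude}, the resulting errors tend to $0$ with $\delta$.

Put $\psi=u'-u$. Choose rational $\psi_B\geq0$ with $\min_B\psi-\delta\leq\psi_B\leq\min_B\psi$. Choose cutoffs $0\leq\chi_B\leq1$, supported in the interior of $B'$, and equal to $1$ on the concentric cube of side $(1-2\eta)\delta$. The sheaf $Q(u,u')$ is an iterated extension of the $J$ sheaves $Q(u^s,u^s+\psi/J)$, where $s=0,1/J,\dots,1-1/J$. Each of these contains the direct sum of the sheaves
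\[
Q_B=Q(u^s,u^s+\psi_B\chi_B/J).
\]
For $J$ large, all Hessians are bounded independently of $\eta$ and $\delta$. So by \eqref{crude}, the quotient has $\bar m_\lambda\leq C(\eta+\delta)/J+o(1)$.

On $B'$ the functions $\Psi$ and $u^s$ are quadratic. Use these quadratics to define $\cL$, $\cB$, $\cM$ and $g$ on $\cX_{\delta k}$, with the same $e$. Near the support of $Q_B$ the two degenerations and their line bundles are identified. By \eqref{order}, the two maps $g$ agree there modulo $t^{p'}$, where $p'\geq\epsilon'k^2$ for some $\epsilon'>0$ independent of $J$ and $k$. On the other hand $Q_B$ is killed by $t^p$, where $p=ek^2\psi_B/J$. For $J$ large $p\leq p'$, so $\Phi Q_B$ can be computed on $\cX_{\delta k}$.

There $Q_B$ is a subsheaf of $t^{-p}\cM/\cM$. By the argument for \eqref{crude}, the quotient has $\bar m_\lambda\leq C\eta\delta^n/J+o(1)$. Lemma \ref{flat} now gives
\[
\bar m_\lambda(Q_B)\leq\frac{\delta^n}J\Big(\psi_B|\Omega(u^s)|\,e^{\lambda\vartheta(u^s)}\big(1+O(1/a)\big)+C\eta\Big)+o(1).
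\]
It also gives the corresponding two-sided estimate for $\bar Z(Q_B)$, since $|\bar Z|\leq\bar m_0$. Summing over $B$ and $s$ yields Riemann sums for $I_\lambda$ and $I$. The errors are $O(1/a)+C(\eta+\delta)$, where $C$ depends on $a$ but not on $\eta$ or $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KN}]
Adding a constant to $f$ does not change $\cJ$. So assume $0\leq f\leq M$, with $M$ rational. In logarithmic coordinates, after a fixed normalization, $\omega$ and $\alpha$ have matrices $D^2\mu$ and $-D^2\beta$. Put $\hat\phi=\hat\theta/\pi-n/2$. Our hypotheses read
\[
\vartheta(0)\equiv\hat\phi,\qquad|\vartheta(f)-\hat\phi|\leq1 .
\]
Up to a positive constant, $\cJ(f)=-{\rm Im}(e^{-i\pi\hat\phi}I(0,f))$.

First let $X$ be a torus, and put $\psi\equiv M$. Consider the sheaves
\[
Q=Q(0,f),\quad Q'=Q(f,\psi),\quad A_0=Q(0,\psi),\quad A_1=Q(f,f+\psi).
\]
Multiplication by a power of $t$ identifies $Q(\psi,f+\psi)$ with $Q$. So we have exact sequences
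\[
0\to Q\to A_0\to Q'\to0,\qquad 0\to Q'\to A_1\to Q\to0 .
\]
For $\lambda>0$, rotating these triangles and using \eqref{tri} gives
\[
\bar m_\lambda(Q)\leq\bar m_\lambda(A_0)+e^{-\lambda}\bar m_\lambda(Q'),\qquad
\bar m_\lambda(Q')\leq\bar m_\lambda(A_1)+e^{-\lambda}\bar m_\lambda(Q).
\]
Rotating in the other direction gives the same inequalities for $\bar m_{-\lambda}$, with $A_0$ and $A_1$ exchanged. Therefore
\begin{equation}\label{loop}
\begin{aligned}
(1-e^{-2\lambda})\,\bar m_\lambda(Q)&\leq\bar m_\lambda(A_0)+e^{-\lambda}\bar m_\lambda(A_1),\\
(1-e^{-2\lambda})\,\bar m_{-\lambda}(Q)&\leq\bar m_{-\lambda}(A_1)+e^{-\lambda}\bar m_{-\lambda}(A_0).
\end{aligned}
\end{equation}

Consider the measure $\sum|\bar Z(Q_j)|\delta_{\phi_j}$ on $\R$ formed from the HN factors of the pushforward of $\Phi Q$. Apply Proposition \ref{lens} with $\epsilon\to0$ and more and more integers $\lambda$. By \eqref{loop} these measures have bounded exponential moments, so a subsequence converges to a measure $\nu$ with
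\[
\int e^{i\pi\phi}\,d\nu=I(0,f).
\]
Since $\psi$ is constant, the angles which occur in $I_{\pm\lambda}$ for $A_0$ and $A_1$ are $\hat\phi$ and $\vartheta(f)$ respectively. So \eqref{loop} gives
\[
\int e^{\lambda(\phi-\hat\phi)}\,d\nu\leq C,\qquad\int e^{-\lambda(\phi-\hat\phi+1)}\,d\nu\leq C
\]
for all integers $\lambda\geq1$, with $C$ independent of $\lambda$. Thus $\nu$ is supported in $[\hat\phi-1,\hat\phi]$, and $\cJ(f)\geq0$.

Now let $X$ be toric, so that the integrals are over $\R^n$. Fix a cutoff $0\leq\chi\leq1$, equal to $1$ on $\{|x|\leq1\}$ and supported in $\{|x|<2\}$. For large $\varrho$ put
\[
f_\varrho=\chi(x/\varrho)f,\qquad\psi=M\chi(x/2\varrho).
\]
Then $0\leq f_\varrho\leq\psi$, and $\psi=M$ near the support of $f_\varrho$.

Extend $\Psi$ from $\{|x|\leq5\varrho\}$ to a potential with a large integer period. For $\beta$ use a cutoff. For $\mu$ use a regularized maximum with a steep quadratic, and then periodize its compactly supported difference from that quadratic. After rescaling the period to $1$, the argument above applies to $f_\varrho$ and $\psi$. The only new contributions to $I$ and $I_\lambda$ come from the shell $\varrho\leq|x|\leq4\varrho$.

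Because $f$ and $\alpha$ are smooth on $X$, the forms $\pm D^2f$, $\pm D^2\beta$ and $df\otimes df$ are at most $CD^2\mu$. So on the shell, every determinant which occurs is bounded by $C\det(D^2\mu+\varrho^{-2}{\rm Id})$. The integral of this last determinant is the volume of the image of the shell under $x\mapsto\nabla\mu+x/\varrho^2$. As $\varrho\to\infty$ this image lies in an arbitrarily small neighborhood of the boundary of the moment polytope. So the new contributions tend to $0$ for each $\lambda$. Letting $\varrho\to\infty$ along with $\epsilon\to0$, we obtain a measure $\nu$ as before, and again $\cJ(f)\geq0$.

It remains to prove the last statement. A minimum of $\cJ$ on the open set $\cH$ is a critical point, and so solves \eqref{dhym}. Conversely, suppose $\alpha$ is a solution and $f\in\cH$. At a maximum of $f$ we have $\Theta(\alpha_f)\leq\hat\theta$, and at a minimum $\Theta(\alpha_f)\geq\hat\theta$. Since $\cos(\Theta(\alpha_f)-\hat\theta)>0$, it follows that $|\Theta(\alpha_f)-\hat\theta|<\pi/2$. Hence $\cJ(f)\geq0=\cJ(0)$. If equality holds, then $f$ is also a solution with the same $\hat\theta$, and it is constant by the strong maximum principle.
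\end{proof}

\end{document}
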